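\documentclass[12pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Reg}{\operatorname{Reg}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
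\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Converse theorems for prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known formulas for densities in prime number races, and for correlations between prime number error terms, rest on the generalized Riemann hypothesis and on LI, the linear independence of the positive ordinates of the zeros. With the first of these now proved, we ask whether the second can be weakened, and we show that it cannot.

For the race between $\pi(x)$ and $\li(x)$, and for every two-way race between residue classes, LI holds if and only if near-ties are rare and the leaders at $k_1x,\dots,k_4x$ have the joint frequencies predicted by the Rubinstein--Sarnak model. The frequencies may be replaced by the qualitative statement that every pattern of leads produced by the model occurs among the primes. We also prove that the joint distribution found by Bhattacharya, Martin, and Simpson for the error terms of $\psi(x)$ and $\sum_{n\le x}\Lambda(n)/n$ is equivalent to LI, and that the exponential moments of the difference of these error terms determine the number of independent relations among the ordinates.
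\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantitative theory of prime number races is built on a random model. The explicit formula writes a normalized error term as a sum of waves $x^{i\gamma}$, one for each zero of the relevant $L$-functions, and the model gives these waves independent random phases. The model is correct under two hypotheses: the generalized Riemann hypothesis (GRH), and the linear independence over~$\Q$ of the positive ordinates~$\gamma$ (LI). The second hypothesis goes back to Wintner~\cite{Wintner} and Ingham~\cite{Ingham}. Rubinstein and Sarnak~\cite{RS} used the two together to measure Chebyshev's bias and the frequency with which $\pi(x)>\li(x)$, and Akbary, Ng, and Shahabi~\cite{ANS} extended the method to general vectors of error terms. Under the same assumptions, Bhattacharya, Martin, and Simpson~\cite{BMS} found the joint distribution of the error terms in the prime number theorem and in Mertens's theorems.

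A proof of GRH for Dirichlet $L$-functions was announced by Alp\"oge~\cite{Alpoge} in November 2026; see Liu~\cite{Liu} for a written account. We use GRH throughout as a quoted result. A reader who prefers to do so may regard it as a standing hypothesis.

That leaves LI, about which very little is known. The existence and the positivity of the densities follow from weaker independence assumptions, as shown by Martin and Ng~\cite{MN} and by Devin~\cite{Devin}. One might hope that the rest of the theory survives some relations among the zeros too. A race records only who is ahead, after all, and it is not evident that a single relation with huge coefficients among very high zeros leaves any trace on that record.

We show that every relation leaves a trace, so that the conclusions of the theory are equivalent to its remaining hypothesis. For example, each of the following statements is equivalent to LI for $\zeta(s)$:
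\begin{itemize}
\item near-ties between $\pi(x)$ and $\li(x)$ are rare, and for all positive integers $k_1,\dots,k_4$, the set of~$x$ with $\pi(k_ix)>\li(k_ix)$ for every~$i$ has the density that the model predicts;
\item near-ties between $\pi(x)$ and $\li(x)$ are rare, and every pattern of leads that the model produces is imitated by the primes;
\item the normalized error terms of $\psi(x)$ and $\sum_{n\le x}\Lambda(n)/n$ have the joint distribution obtained in~\cite{BMS};
\item the difference of those two error terms comes close to its largest limiting value at most a constant times as often as the model predicts.
\end{itemize}
These results do for LI what the theorem of Goldston and Montgomery~\cite{GM} does for pair correlation: they turn a conjecture about zeros into an equivalent conjecture about primes. We know of no earlier converse of this kind. We do not prove LI, and we do not prove that the densities exist without it.

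\subsection{Preliminaries}

We begin by describing the races under consideration and their random models.

\begin{definition} \label{race def}
A \emph{race} is a function $E(x)$ of one of the following two kinds. Each comes with a finite set~$\cX$ of Dirichlet characters, nonzero coefficients~$b_\chi$ for $\chi\in\cX$, and a real \emph{bias}~$\beta$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $E$ is one of the nine normalized error terms $E^f$ of~\cite[Definition~1.2]{BMS}. With $\psi_r(x)=\sum_{n\le x}\Lambda(n)/n$ and $\Pi(x)=\sum_{p^k\le x}1/k$, and with $C_0$ denoting Euler's constant, these include
\begin{align*}
E^\psi(x)&=\frac{\psi(x)-x}{\sqrt x}, & E^{\psi_r}(x)&=\bigl(\psi_r(x)-\log x+C_0\bigr)\sqrt x,\\
E^\pi(x)&=\frac{\pi(x)-\li(x)}{\sqrt x/\log x}, & E^\Pi(x)&=\frac{\Pi(x)-\li(x)}{\sqrt x/\log x}.
\end{align*}
Here $\cX$ consists of the character modulo~$1$, with $b_\chi=1$, and $\beta\in\{-1,0,1\}$ is the bias term of~\cite[Definition~1.3]{BMS}. For instance, $\beta=-1$ for~$E^\pi$.
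\item For a nonzero real function~$g$ on $(\Z/q\Z)^\times$ with $\sum_a g(a)=0$,
\[
E(x)=\frac{\varphi(q)\log x}{\sqrt x}\sum_a g(a)\pi(x;q,a).
\]
Here $b_\chi=\sum_a g(a)\bar\chi(a)$, the set $\cX$ consists of the characters modulo~$q$ with $b_\chi\ne0$, and
\[
\beta=-\sum_a g(a)\varrho(a)-2\sum_{\chi\in\cX}b_\chi m_\chi,
\]
where $\varrho(a)$ is the number of square roots of~$a$ modulo~$q$ and $m_\chi$ is the order of vanishing of $L(s,\chi)$ at $s=\frac12$. The race between two classes is the case where~$g$ equals $1$ on one, $-1$ on the other, and $0$ elsewhere.
\end{enumerate}
\end{definition}

\begin{notation}
Given a race, $\gamma_1\le\gamma_2\le\cdots$ are the positive ordinates of the zeros of $\prod_{\chi\in\cX}L(s,\chi)$, repeated according to multiplicity. We write $\gamma=(\gamma_j)$ and $\rho_j=\frac12+i\gamma_j$, and we put $r_j=2|b_\chi|/|\rho_j|$ when $\rho_j$ is listed as a zero of $L(s,\chi)$. The group of finitely supported integer sequences is denoted by $\Z^{(\infty)}$, and the \emph{relation lattice} is
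\[
\cL=\Bigl\{n\in\Z^{(\infty)}\colon n\cdot\gamma=\sum_j n_j\gamma_j=0\Bigr\}.
\]
Thus \emph{LI for the race} is the statement $\cL=\{0\}$. Implied constants may depend on the race.
\end{notation}

\begin{definition} \label{model def}
Give $\Omega=(\R/2\pi\Z)^\N$ its Haar probability measure. The \emph{random model} of $E(e^t)$ is
\begin{equation} \label{model}
\cE_\omega(t)=\beta+\sum_{j=1}^\infty r_j\cos(\omega_j+\gamma_jt)\qquad(\omega\in\Omega).
\end{equation}
For each~$t$ the series converges almost surely, because $\sum r_j^2<\infty$. The model is defined whether or not LI holds.
\end{definition}

\begin{definition}
The \emph{logarithmic density} $\delta(P)$ of a set $P\subset[2,\infty)$ is the limit of $\frac1{\log X}\int_{P\cap[2,X]}\frac{dx}x$ as $X\to\infty$, and $\bar\delta(P)$ is the corresponding upper limit. We say that \emph{near-ties are rare} in a race if
\[
\lim_{\ep\to0^+}\bar\delta\bigl(\{x\colon|E(x)|\le\ep\}\bigr)=0.
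\]
\end{definition}

\subsection{Main results}

Our main theorem is a converse to the theorem of Rubinstein and Sarnak. It is proved in Section~\ref{converse section}, along with its corollary.

\begin{theorem} \label{main theorem}
For every race, the following statements are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item LI holds for the race.
\item Near-ties are rare, and for all positive integers $k_1,\dots,k_4$ (not necessarily distinct),
\[
\delta\bigl(\{x\colon E(k_ix)>0\text{ for }1\le i\le4\}\bigr)=\Pr\bigl(\cE_\omega(\log k_i)>0\text{ for }1\le i\le4\bigr).
\]
\item Near-ties are rare, and almost every $\omega\in\Omega$ has the following property. For all $T,\ep>0$ there are arbitrarily large~$x$ such that $E(xe^t)$ and $\cE_\omega(t)$ have the same sign for all $t\in[0,T]$ outside a set of measure at most~$\ep$.
\end{enumerate}
\end{theorem}

Statement~(c) asks only that each pattern occur, with no requirement on its frequency. In this respect it resembles the Shanks--R\'enyi conjecture.

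The hypothesis used in~\cite{RS} also forbids zeros at the central point. That part of it is necessary as well.

\begin{corollary} \label{modulus cor}
Let $q\ge3$. The nonnegative ordinates of the nontrivial zeros of the nonprincipal $L$-functions modulo~$q$ are linearly independent over~$\Q$ if and only if Theorem~\ref{main theorem}(b) holds for the race between $\varphi(q)\pi(x;q,1)$ and $\pi(x)$, with the bias in the model set equal to $1-\varrho(1)$.
\end{corollary}

Theorem~\ref{main theorem} observes one error term at several points. Our remaining results observe two error terms at one point, as in~\cite{BMS}. They concern the zeros of $\zeta(s)$ and are proved in Section~\ref{correlation section}.

\begin{definition} \label{D def}
Put $D(x)=E^{\psi_r}(x)-E^\psi(x)$, and put $a_j=2/|\rho_j|^2$, so that $\sum a_j=w=2+C_0-\log4\pi\approx0.046$. For $\xi>0$ define
\[
\fM(\xi)=\lim_{X\to\infty}\frac1{\log X}\int_1^Xe^{\xi D(x)}\,\frac{dx}x
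\quad\text{and}\quad
\fM_0(\xi)=\prod_{j=1}^\infty I_0(\xi a_j),
\]
where $I_m$ denotes the modified Bessel function. Give $\Z^{(\infty)}$ the inner product $\langle m,n\rangle=\sum_j|\rho_j|^2m_jn_j$, with norm~$\|n\|$. If $\cL$ has finite rank, let $\Reg(\cL)$ be the Gram determinant of a basis of~$\cL$, with $\Reg(\{0\})=1$.
\end{definition}

\begin{theorem} \label{rank theorem}
For every $\xi>0$ the limit $\fM(\xi)$ exists, and $\fM(\xi)\ge\fM_0(\xi)$, with equality if and only if LI holds. If $\cL$ has finite rank~$k$, then
\[
\frac{\fM(\xi)}{\fM_0(\xi)}\sim\frac{(4\pi\xi)^{k/2}}{\sqrt{\Reg(\cL)}}\qquad(\xi\to\infty).
\]
If $\cL$ has infinite rank, then this ratio grows faster than every power of~$\xi$.
\end{theorem}

Let $\mu_2$ be the distribution of $\sum_j\bigl(2\Re\frac{e^{i\omega_j}}{\rho_j},2\Re\frac{e^{i\omega_j}}{\rho_j-1}\bigr)$. The implication (a)$\Rightarrow$(b) below is a case of~\cite[Theorem~1.17(b)]{BMS}.

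\begin{corollary} \label{BMS cor}
The following statements are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item LI holds for $\zeta(s)$.
\item The limiting logarithmic distribution of $\bigl(E^\psi(x),E^{\psi_r}(x)\bigr)$ is~$\mu_2$.
\item As $u$ increases to~$w$, we have $\bar\delta\bigl(\{x\colon D(x)>u\}\bigr)\ll\Pr\bigl(\sum_ja_j\cos\omega_j>u\bigr)$.
\item As $\xi\to\infty$, we have $\fM(\xi)=o\bigl(\sqrt\xi\,\fM_0(\xi)\bigr)$.
\end{enumerate}
\end{corollary}

It is noted in~\cite[Remark~1.5]{BMS} that LI makes the limiting bounds $\pm w$ for $D(x)$ sharp. The next theorem says exactly how much independence such statements about extreme values require. It involves the function $H(x)=\bigl(E^\psi(x)-E^\Pi(x)\bigr)\log x$. The sums over zeros that govern $D$ and~$H$ are those in the criteria of Nicolas~\cite{Nicolas} and Robin~\cite{Robin} for the Riemann hypothesis.

\begin{theorem} \label{extreme theorem} \
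\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\limsup D(x)=w$. We have $\liminf D(x)=-w$ if and only if $\sum_jn_j$ is even for every $n\in\cL$.
\item If the distinct positive ordinates are linearly independent over~$\Q$, then
\begin{equation} \label{oval}
\limsup_{x\to\infty}\bigl(H(x)+uD(x)\bigr)=\sum_{j=1}^\infty a_j\Bigl|u+\frac{\bar\rho_j}{\rho_j}\Bigr|
\end{equation}
for every real~$u$. Otherwise \eqref{oval} holds for only finitely many~$u$.
\end{enumerate}
\end{theorem}

Effective versions of LI, first proposed by Monach and Montgomery, have been applied to large values of error terms and to Skewes numbers~\cite{BHU,Lamzouri,Ng}. A weak version of this kind also has an arithmetic equivalent.

\begin{theorem} \label{effective theorem}
The following statements are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $A\ge1$ such that $|n\cdot\gamma|\ge\exp(-\|n\|^A)$ for all nonzero $n\in\Z^{(\infty)}$.
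\item There is $c>0$ such that, uniformly for $1\le\xi\le(\log\log X)^c$,
\[
\frac1{\log X}\int_1^Xe^{\xi D(x)}\,\frac{dx}x\ll\fM_0(\xi).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{main theorem} starts from a classical observation. A relation $n\in\cL$ makes $e^{in\cdot\omega}$ a conserved quantity of the model, whereas the primes follow a single orbit. The difficulty is to show that this quantity can be detected from signs alone. We do so by expanding the probability of a lead change between times $-h$ and~$h$ to all orders in~$h$. Such an expansion exists because there are no prime powers between $1$ and~$2$. Its terms can be separated because the density of the zeros grows logarithmically.

Theorems~\ref{rank theorem} and~\ref{effective theorem} use instead the positivity of the coefficients~$a_j$. De la Bret\`eche and Fiorilli~\cite{BF} used positivity of this type to obtain lower bounds for moments without LI.
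\end{remark}

Section~\ref{explicit section} collects the consequences of the explicit formula that we need. Section~\ref{crossing section} carries out the expansion just described, and Section~\ref{converse section} deduces Theorem~\ref{main theorem}. Section~\ref{correlation section}, which can be read independently, treats the functions $D$ and~$H$.

\section{Consequences of the explicit formula} \label{explicit section}

In this section we compare a race with its model, and then evaluate some sums over zeros. We use freely that the number of~$\gamma_j$ in $[T,T+1]$ is $O(\log(T+2))$, and that the number in $[T,2T]$ is $\asymp T\log T$ for large~$T$.

\subsection{Almost periodicity}

The first lemma is a standard form of the almost periodicity of prime number error terms; compare~\cite{KR}.

\begin{lemma} \label{Stepanov lemma}
The series~\eqref{model} converges in $L^2[y,y+1]$, uniformly for $y\in\R$ and $\omega\in\Omega$. There is a point $\omega^0\in\Omega$ such that
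\[
\lim_{y\to\infty}\int_y^{y+1}\bigl|E(e^t)-\cE_{\omega^0}(t)\bigr|^2\,dt=0.
\]
\end{lemma}

\begin{proof}
Expanding the square gives
\[
\int_y^{y+1}\Bigl|\sum_{Z<\gamma_j\le Z'}r_je^{i(\omega_j+\gamma_jt)}\Bigr|^2dt\ll\sum_{\gamma_j,\gamma_k>Z}\frac{r_jr_k}{1+|\gamma_j-\gamma_k|}.
\]
By the bound for zeros in unit intervals, the right-hand side is the tail of a convergent series. This proves the first claim. The explicit formulas in~\cite[Propositions~2.1 and~2.4]{BMS} and~\cite[Section~2]{RS} have the form
\[
E(e^t)=\beta+\sum_{\gamma_j\le Z}r_j\cos(\omega^0_j+\gamma_jt)+O\biggl(\frac{e^{t/2}(t+\log Z)^2}Z+\frac1t\biggr)
\]
for certain phases $\omega^0_j$. Letting $Z\to\infty$ proves the second claim.
\end{proof}

In particular $\omega\mapsto\cE_\omega$ is a continuous map from $\Omega$ to $L^2[0,T]$ for every~$T$. By Fubini's theorem, for almost every~$\omega$ this $L^2$ sum agrees almost everywhere with the pointwise sum.

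\begin{definition}
For a bounded measurable real function~$f$, defined for all large arguments, put
\[
\|f\|_*=\limsup_{T\to\infty}\,\limsup_{y\to\infty}\frac1T\int_y^{y+T}|f(t)|\,dt.
\]
We call $f$ \emph{regular} if it is a limit, in this seminorm, of uniformly almost periodic functions.
\end{definition}

\begin{lemma} \label{regular lemma}
Linear combinations, products, and translates of regular functions are regular. A regular function~$f$ has a mean value $\cM(f)$ and satisfies $\|f(\cdot+t)-f\|_*\to0$ as $t\to0$. Moreover,
\begin{gather}
\lim_{T\to\infty}\limsup_{y\to\infty}\biggl|\frac1T\int_y^{y+T}f(t)\,dt-\cM(f)\biggr|=0, \label{uniform mean}\\
\lim_{T\to\infty}\frac1T\int_0^T\cM\bigl(f(\cdot)f(\cdot+t)\bigr)\,dt=\cM(f)^2. \label{ergodic}
\end{gather}
If near-ties are rare, then the indicator function $s(t)$ of the inequality $E(e^t)>0$ is regular.
\end{lemma}

\begin{proof}
The assertions about~$f$ are immediate for trigonometric polynomials, and hence hold for uniformly almost periodic functions. They pass to regular functions because the approximants can be truncated so as to be bounded by $\sup|f|$, and because the upper mean of~$|f|$ is at most $\|f\|_*$.

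By Lemma~\ref{Stepanov lemma}, $\Psi(E(e^t))$ is regular whenever $\Psi$ is bounded and Lipschitz. Let $\Psi$ equal~$0$ on $(-\infty,0]$, equal~$1$ on $[\ep,\infty)$, and be linear in between. Then
\[
\Psi\bigl(E(e^t)\bigr)\le s(t)\le\Psi\bigl(E(e^t)+\ep\bigr).
\]
The difference of the outer functions is nonnegative and regular. By~\eqref{uniform mean} its seminorm equals its mean, which is at most $\bar\delta(\{|E|\le\ep\})$. Letting $\ep\to0$ shows that $s$ is regular.
\end{proof}

\subsection{Sums over zeros at short times}

For integers $m\ge k\ge1$, define
\[
W_{m,k}(h)=\sum_{j=1}^\infty r_j^{2m}\sin^{2k}(\gamma_jh).
\]
Let $\mathcal A$ be the class of functions that, for small $h>0$, have the form $A(h)+B(h)\,h\log h$ with $A$ and~$B$ analytic at~$0$.

\begin{lemma} \label{W lemma}
Every $W_{m,k}$ belongs to~$\mathcal A$. Moreover, there is a constant~$\kappa$ such that
\[
W_{1,1}(h)=2hv+O\Bigl(h^2\log\frac1h\Bigr),\qquad\text{where }v=\frac12\sum_{\chi\in\cX}|b_\chi|^2\log\frac1h+\kappa.
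\]
\end{lemma}

\begin{proof}
Replace each $\chi\in\cX$ by the primitive character that induces it; this does not change the nontrivial zeros $\frac12+i\gamma_\chi$. Write $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$, and let $\delta_\chi$ be $1$ for the character modulo~$1$ and $0$ otherwise. Since $\psi(e^u,\chi)=0$ for $0<u<\log2$, differentiating the explicit formula~\cite[Chapter~12]{MV} gives
\[
\sum_{\gamma_\chi}e^{i\gamma_\chi u}=2\delta_\chi\cosh\frac u2-\frac{e^{-(\mathfrak a+1/2)u}}{1-e^{-2u}}
\]
as distributions on $(0,\log2)$. Call the right-hand side $S_0(u)$. It equals $-\frac1{2u}$ plus a function analytic at~$0$.

For $m\ge1$ put $S_m(u)=\sum_{\gamma_\chi}\cos(\gamma_\chi u)/(\frac14+\gamma_\chi^2)^m$. Then $\frac14S_m-S_m''=S_{m-1}$ on $(0,\log2)$. Hence, for a small fixed $u_0>0$ and suitable constants,
\[
S_m(u)=c_me^{u/2}+c_m'e^{-u/2}-2\int_{u_0}^u\sinh\Bigl(\frac{u-y}2\Bigr)S_{m-1}(y)\,dy.
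\]
It follows that $S_1(u)-\sinh(u/2)\log u$ is analytic at~$0$, and by induction that $S_m\in\mathcal A$ for all $m\ge1$.

The set $\cX$ is closed under conjugation, and $|b_{\bar\chi}|=|b_\chi|$. So $\sum_jr_j^{2m}\cos(\gamma_ju)$ differs from $\frac12\sum_\chi(2|b_\chi|)^{2m}S_m(u)$ only by a constant, which comes from any central zeros. Since $\sin^{2k}y$ is a linear combination of $1,\cos2y,\dots,\cos2ky$, both claims follow.
\end{proof}

\section{Lead changes in the random model} \label{crossing section}

This section concerns the model alone, and no independence of the ordinates is assumed. Its goal is the following proposition, which is proved at the end of Section~\ref{expansion section}.

\begin{proposition} \label{crossing prop}
For $h>0$, let $U_h(\omega)$ be the indicator of the event $\cE_\omega(-h)\cE_\omega(h)<0$, and put
\[
K_n(h)=\Ex\bigl(e^{in\cdot\omega}U_h(\omega)\bigr).
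\]
If $n\in\Z^{(\infty)}$ and $\sum_jn_j$ is even, then $K_n(h)\ne0$ for some $h>0$.
\end{proposition}

\subsection{A twisted characteristic function}

We fix~$n$, and allow implied constants to depend on it. The letter~$c$ denotes a positive constant that may change from line to line.

\begin{notation}
Let $h$ be small, let $v$ be as in Lemma~\ref{W lemma}, and put
\[
\sigma=\sqrt{hv}\quad\text{and}\quad\lambda=1/v,\qquad\text{so that}\quad h=\sigma^2\lambda.
\]
As $h\to0$ both $\sigma$ and $\lambda$ tend to~$0$, and $\sigma$ does so faster than every power of~$\lambda$. Write $\cE_\omega(\pm h)=\beta+\sX\pm\sigma\sY$, where
\[
\sX=\sum_jr_j\cos(\gamma_jh)\cos\omega_j
\quad\text{and}\quad
\sY=-\frac1\sigma\sum_jr_j\sin(\gamma_jh)\sin\omega_j.
\]
Then $U_h$ is the indicator of $|\sX+\beta|<\sigma|\sY|$. For real $\xi$ and~$\eta$, put $N=2+|\xi|+|\eta|$ and
\[
\Phi_h(\xi,\eta)=\Ex\,e^{i(n\cdot\omega+\xi\sX+\eta\sY)},\qquad P(\xi)=\prod_{j=1}^\infty i^{n_j}J_{n_j}(r_j\xi),
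\]
where $J_m$ is the Bessel function of the first kind.
\end{notation}

By independence, $\Phi_h=\prod_j\phi_j$, where
\begin{equation} \label{phi def}
\phi_j=\frac1{2\pi}\int_0^{2\pi}\exp\Bigl(in_jy+ir_j\xi\cos(\gamma_jh)\cos y-ir_j\frac\eta\sigma\sin(\gamma_jh)\sin y\Bigr)\,dy.
\end{equation}
When $n_j=0$ this is
\begin{equation} \label{phi Bessel}
\phi_j=J_0\Bigl(r_j\sqrt{\xi^2\cos^2(\gamma_jh)+\eta^2\sigma^{-2}\sin^2(\gamma_jh)}\Bigr).
\end{equation}
We will use the inequality
\begin{equation} \label{J0 bound}
|J_0(y)|\le(1+y^2)^{-c}\qquad(y\in\R).
\end{equation}
It follows from the power series near~$0$, the bound $|J_0(y)|<1$ for $y\ne0$, and the decay $J_0(y)\ll|y|^{-1/2}$.

\begin{lemma} \label{decay lemma}
For every $A>0$, we have $\Phi_h(\xi,\eta)\ll_AN^{-A}$ once $h$ is sufficiently small in terms of~$A$.
\end{lemma}

\begin{proof}
Every factor satisfies $|\phi_j|\le1$. Apply~\eqref{J0 bound} to a large fixed number of the factors~\eqref{phi Bessel}; for these, $\cos(\gamma_jh)\ge\frac12$ when $h$ is small. This gives $\Phi_h\ll_A(1+|\xi|)^{-A}$.

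Next put $Q=v/h$. There are $\gg Q$ indices with $\frac12\le\gamma_jh\le1$, and each of them has $n_j=0$ and $r_j^2\sigma^{-2}\sin^2(\gamma_jh)\gg1/Q$. Therefore $|\Phi_h|\le(1+c\eta^2/Q)^{-cQ}$. The right-hand side decreases as~$Q$ increases, and $Q\to\infty$ as $h\to0$. Hence $\Phi_h\ll_A(1+|\eta|)^{-A}$ as well.
\end{proof}

\subsection{Expansion to all orders} \label{expansion section}

We now expand $\Phi_h$ in powers of~$\sigma$, with coefficients that are polynomials in~$\lambda$. These polynomials are complicated, but their constant terms are simple.

\begin{lemma} \label{expansion lemma}
Fix an integer $M\ge2$. There are polynomials $Q_0,\dots,Q_{M-1}$ in $\eta$ and~$\lambda$, whose coefficients are measurable functions of~$\xi$ of size $O(e^{-c|\xi|})$, such that
\begin{equation} \label{L1 expansion}
\iint_{\R^2}\Bigl|\Phi_h(\xi,\eta)-e^{-\eta^2/2}\sum_{m<M}Q_m(\xi,\eta,\lambda)\sigma^m\Bigr|\,d\xi\,d\eta\ll_M\sigma^{M-1}.
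\end{equation}
Moreover, $Q_m(\xi,\eta,0)$ is the coefficient of $\sigma^m$ in $P(\xi)e^{\sigma^2\xi^2/2}$.
\end{lemma}

\begin{proof}
Constants may depend on~$M$. Call a function of $(h,\xi,\eta)$ \emph{secondary} if, for some constant~$C$, it equals
\[
\sigma\lambda\,R+O(N^C\sigma^M)\qquad\text{whenever }N^C\sigma\le1,
\]
where $R$ is a polynomial of degree at most~$C$ in $\sigma$, $\lambda$, and~$\eta$ whose coefficients are measurable functions of~$\xi$ of size $O((2+|\xi|)^C)$. This property is preserved by sums, by products, by multiplication by polynomials in $\sigma,\lambda,\xi,\eta$, and by the map $f\mapsto e^f-1$. It is also preserved when $O((2+|\xi|)^2)$ uniformly secondary functions are added.

We first record which sums over zeros are secondary. Since $r_j|\sin(\gamma_jh)|\ll h$, we have $W_{k,k}\ll h^{2k-2}W_{1,1}$, and $W_{m,k}\ll h^{2k}$ when $m>k$. So $W_{m,k}\ll h^{k+1}v$ unless $m=k=1$. By Lemma~\ref{W lemma}, such a $W_{m,k}$ is a convergent series in the monomials $h^\ell v^e$ with $\ell\ge k+1$ and $e\in\{0,1\}$. The same holds for $W_{1,1}-2hv$, with $k=1$. As $h^\ell v^e\sigma^{-2k}=\sigma^{2(\ell-k)}\lambda^{\ell-e}$, we conclude that
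\begin{equation} \label{W secondary}
\sigma^{-2}W_{1,1}-2\quad\text{and}\quad\sigma^{-2k}W_{m,k}\ \text{ for }(m,k)\ne(1,1)\quad\text{are secondary.}
\end{equation}

Let $\cJ$ be the set of~$j$ with $n_j\ne0$ or $r_j|\xi|>\frac12$. Every $j\in\cJ$ has $\gamma_j\ll2+|\xi|$, and so $\#\cJ\ll(2+|\xi|)^2$. We treat the factors inside and outside~$\cJ$ separately.

\emph{The factors with $j\notin\cJ$.} Put
\[
z=\eta^2-\sigma^2\xi^2,\qquad\alpha_j=r_j^2\xi^2,\qquad\tau_j=z\sigma^{-2}r_j^2\sin^2(\gamma_jh).
\]
Then $\phi_j=F(\alpha_j+\tau_j)$ by~\eqref{phi Bessel}, where the entire function $F(y)=J_0(\sqrt y)$ has no zeros in $|y|\le1$. We have $0\le\alpha_j\le\frac14$, while $\tau_j\ll N^2\sigma^2$ and $\sum_j|\tau_j|\ll N^2$. In the range that concerns us we may therefore assume $|\tau_j|\le\frac14$, and Taylor's theorem gives
\begin{equation} \label{log product}
\sum_{j\notin\cJ}\log\frac{F(\alpha_j+\tau_j)}{F(\alpha_j)}
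=\sum_{k=1}^M\frac{z^k}{\sigma^{2k}}\sum_{j\notin\cJ}g_k(\alpha_j)r_j^{2k}\sin^{2k}(\gamma_jh)+O(N^{2M+2}\sigma^{2M}),
\end{equation}
where $g_k=(\log F)^{(k)}/k!$. Write $g_k(\alpha)=\sum_{\ell<M}g_{k,\ell}\alpha^\ell+\tilde g_k(\alpha)$, with $\tilde g_k(\alpha)\ll\alpha^M$, and note that $g_{1,0}=-\frac14$. The inner sum in~\eqref{log product} equals
\begin{equation} \label{inner sum}
\sum_{\ell<M}g_{k,\ell}\xi^{2\ell}\Bigl(W_{k+\ell,k}(h)-\sum_{j\in\cJ}r_j^{2k+2\ell}\sin^{2k}(\gamma_jh)\Bigr)+\sum_{j\notin\cJ}\tilde g_k(\alpha_j)r_j^{2k}\sin^{2k}(\gamma_jh).
\end{equation}
For all real~$y$, the function $\sin^{2k}y$ equals a polynomial of degree less than $2k+2M-2$ that is divisible by~$y^{2k}$, plus $O(y^{2k+2M-2})$. Insert this, with $y=\gamma_j\sigma^2\lambda$, into the two sums over~$j$ in~\eqref{inner sum}. The sum over~$\cJ$ is finite, and the other sum is controlled by
\[
\sum_{j\notin\cJ}|\tilde g_k(\alpha_j)|\,r_j^{2k}(1+\gamma_j)^{2k+2M-2}\ll\xi^{2M}\sum_jr_j^2\ll\xi^{2M}.
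\]
So both sums become secondary when divided by~$\sigma^{2k}$. By~\eqref{W secondary}, the expression~\eqref{log product} is therefore $-z/2$ plus a secondary function. That is,
\begin{equation} \label{high product}
\prod_{j\notin\cJ}\phi_j=e^{-\eta^2/2}e^{\sigma^2\xi^2/2}(1+f)\prod_{j\notin\cJ}J_0(r_j\xi)\qquad\text{with $f$ secondary.}
\end{equation}

\emph{The factors with $j\in\cJ$.} For fixed~$\xi$, regard~\eqref{phi def} as a function of the two quantities $r_j\xi(\cos(\gamma_jh)-1)$ and $r_j\eta\sigma^{-1}\sin(\gamma_jh)$. All of its partial derivatives are bounded by~$1$. Both quantities are secondary, uniformly for $j\in\cJ$, because $h=\sigma^2\lambda$. Hence
\[
\phi_j=i^{n_j}J_{n_j}(r_j\xi)+d_j\qquad\text{with $d_j$ uniformly secondary.}
\]
Multiply out the product over~$\cJ$. The terms that contain at least~$M$ of the~$d_j$ contribute at most $(\sum|d_j|)^M\exp(\sum|d_j|)\ll N^C\sigma^M$. Each remaining term keeps all but at most~$M$ of the Bessel factors. When $|\xi|$ is large, there are $\gg|\xi|$ indices $j\in\cJ$ with $n_j=0$, so by~\eqref{J0 bound} the product of the factors that are kept is $O(e^{-c|\xi|})$.

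Now combine this with~\eqref{high product}, and expand $e^{\sigma^2\xi^2/2}$. We obtain
\[
\Phi_h(\xi,\eta)=e^{-\eta^2/2}\sum_{m<M}Q_m(\xi,\eta,\lambda)\sigma^m+O(N^C\sigma^M)\qquad(N^C\sigma\le1),
\]
with polynomials $Q_m$ of the required kind. Every contribution from a secondary function is divisible by~$\lambda$, which gives the stated value of $Q_m(\xi,\eta,0)$. Integrating the error over $N\le\sigma^{-1/(C+2)}$ gives $O(\sigma^{M-1})$. In the remaining region both terms in~\eqref{L1 expansion} are $O_A(N^{-A})$, by Lemma~\ref{decay lemma}, and we take $A$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crossing prop}]
Define
\[
p(x)=\frac1{2\pi}\int_\R P(\xi)e^{-i\xi x}\,d\xi.
\]
By~\eqref{J0 bound} we have $P(\xi)\ll e^{-c|\xi|}$, so $p$ is real analytic and tends to~$0$ at infinity. It is even, since $\sum n_j$ is even. It is not identically zero, since $P(\xi)\ne0$ for small $\xi\ne0$.

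The function $\Phi_h$ is integrable. Hence the distribution of $(\sX,\sY)$, weighted by $e^{in\cdot\omega}$, has a continuous density $q_h(x,y)$. Fourier inversion of~\eqref{L1 expansion} gives, uniformly in $x$ and~$y$,
\[
q_h(x,y)=\sum_{m<M}q_m(x,y,\lambda)\sigma^m+O(\sigma^{M-1}).
\]
Each $q_m$ is a finite sum of terms $f(x)y^k\lambda^\ell e^{-y^2/2}$ in which $f$ and all of its derivatives are bounded.

We must integrate $q_h$ over the region $|x+\beta|<\sigma|y|$. Since $W_{1,1}\sim2\sigma^2$, Hoeffding's inequality gives $\Pr(|\sY|>\sigma^{-1/2})\ll e^{-c/\sigma}$, and the integrals of the $q_m$ over the part of the region with $|y|>\sigma^{-1/2}$ obey the same bound. The part with $|y|\le\sigma^{-1/2}$ has area~$2$. Therefore
\[
K_n(h)=\sum_{m<M}\sigma^m\int_\R\int_{-\beta-\sigma|y|}^{-\beta+\sigma|y|}q_m(x,y,\lambda)\,dx\,dy+O(\sigma^{M-1}).
\]
Taylor expansion about $x=-\beta$ turns this into
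\begin{equation} \label{K expansion}
K_n(h)=\sum_{m<M-1}R_m(\lambda)\sigma^m+O(\sigma^{M-1})
\end{equation}
for certain polynomials~$R_m$.

By the last assertion of Lemma~\ref{expansion lemma}, $R_m(0)$ is the coefficient of~$\sigma^m$ in the formal series
\[
\frac1{2\pi}\int_\R P(\xi)e^{i\xi\beta}e^{\sigma^2\xi^2/2}\,\Ex\Bigl(\frac{2\sin(\sigma\xi|Z|)}\xi\Bigr)\,d\xi,
\]
where $Z$ is a standard normal variable. Integration by parts shows that $f(u)=\Ex\sin(u|Z|)$ satisfies $f'(u)+uf(u)=\sqrt{2/\pi}$. Thus $e^{u^2/2}f(u)=\sqrt{2/\pi}\int_0^ue^{y^2/2}\,dy$, and so
\begin{equation} \label{constant terms}
R_{2k+1}(0)=\sqrt{\frac8\pi}\,\frac{(-1)^k\,p^{(2k)}(-\beta)}{2^k\,k!\,(2k+1)}\qquad(2k+1<M-1).
\end{equation}

Suppose that $K_n(h)=0$ for all $h>0$. A nonzero polynomial in~$\lambda$ cannot be $O(\sigma)$, so~\eqref{K expansion} forces $R_0,R_1,\dots,R_{M-2}$ to vanish in turn. As $M$ is arbitrary, \eqref{constant terms} shows that every derivative of~$p$ of even order vanishes at~$-\beta$. By analyticity, $p(-\beta+x)=-p(-\beta-x)$ for all~$x$. Since $p$ is even, this says that $p(x+2\beta)=-p(x)$. If $\beta=0$ it follows at once that $p=0$. If $\beta\ne0$, then $|p|$ is periodic and tends to~$0$, so again $p=0$. This is a contradiction.
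\end{proof}

\section{The converse theorem for races} \label{converse section}

We can now compare the actual race with the model. Let $s(t)$ and $S_\omega(t)$ be the indicators of $E(e^t)>0$ and of $\cE_\omega(t)>0$, and put
\[
u_h(t)=\bigl(s(t+h)-s(t-h)\bigr)^2.
\]
The characteristic function of $\cE_\omega(t)$ is $O(e^{-c|\xi|})$ by~\eqref{J0 bound}, so $\cE_\omega(t)$ has a real analytic density. In particular, for each~$t$ we have almost surely
\[
U_h(\omega+t\gamma)=\bigl(S_\omega(t+h)-S_\omega(t-h)\bigr)^2.
\]

\begin{proof}[Proof of Theorem~\ref{main theorem}]
\emph{Statement (a) implies (b) and~(c).} This is the known direction~\cite{ANS,RS}. Under LI, the Kronecker--Weyl theorem shows that $\omega^0+y\gamma$ is equidistributed in~$\Omega$ as $y\to\infty$. By Lemma~\ref{Stepanov lemma}, the vector $(E(k_ix))_i$ then has the limiting logarithmic distribution of $(\cE_\omega(\log k_i))_i$. Its coordinates have no atoms, so near-ties are rare and (b) holds.

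For almost every~$\omega$ we have $\cE_\omega(t)\ne0$ for almost every~$t$. Given such an~$\omega$, choose $y_m\to\infty$ with $\omega^0+y_m\gamma\to\omega$. Then $E(e^{y_m+t})\to\cE_\omega(t)$ in $L^2[0,T]$ by Lemma~\ref{Stepanov lemma}. The signs therefore converge in measure, which gives~(c).

For the two converse implications it suffices to prove that
\begin{equation} \label{goal}
K_n(h)=0\qquad\text{for all $h>0$ and all nonzero $n\in\cL$.}
\end{equation}
Indeed, if $\cL$ contained a nonzero element~$n$, then applying~\eqref{goal} to $2n$ would contradict Proposition~\ref{crossing prop}. Under either (b) or~(c), the functions $s$ and $u_h$ are regular by Lemma~\ref{regular lemma}.

\emph{Statement (b) implies~(a).} By hypothesis,
\begin{equation} \label{four point}
\cM\Bigl(\prod_{i=1}^4s(\cdot+t_i)\Bigr)=\Ex\prod_{i=1}^4S_\omega(t_i)
\end{equation}
whenever each $t_i$ is the logarithm of a positive integer. Both sides are unchanged when the $t_i$ are translated together, so~\eqref{four point} holds for logarithms of positive rationals. Both sides are continuous in the~$t_i$: the left by Lemma~\ref{regular lemma}, and the right by the continuity of translation in $L^1(\Omega)$. Hence~\eqref{four point} holds for all real~$t_i$. Since the $t_i$ may coincide, it also holds with fewer than four factors. It follows that
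\[
\cM(u_h)=\Ex\,U_h=K_0(h)
\]
and, by Parseval's identity on~$\Omega$, that
\[
\cM\bigl(u_h(\cdot)u_h(\cdot+t)\bigr)=\Ex\bigl(U_h(\omega)U_h(\omega+t\gamma)\bigr)=\sum_{n\in\Z^{(\infty)}}|K_n(h)|^2e^{itn\cdot\gamma}.
\]
Average over $t\in[0,T]$ and let $T\to\infty$. By~\eqref{ergodic} we obtain $K_0(h)^2=\sum_{n\in\cL}|K_n(h)|^2$, which is~\eqref{goal}.

\emph{Statement (c) implies~(a).} For almost every~$\omega$ and every~$T$, the hypothesis (applied on $[0,T+2h]$) provides arbitrarily large~$y$ with
\[
\biggl|\int_h^{T+h}U_h(\omega+t\gamma)\,dt-\int_y^{y+T}u_h(t)\,dt\biggr|\le1.
\]
By~\eqref{uniform mean}, it follows that
\[
\lim_{T\to\infty}\frac1T\int_h^{T+h}U_h(\omega+t\gamma)\,dt=\cM(u_h)\qquad\text{for almost every }\omega.
\]
Let $n\in\cL$ be nonzero, multiply by $e^{in\cdot\omega}$, and take expectations. The right-hand side gives~$0$. Because $n\cdot\gamma=0$, the average on the left gives $K_n(h)$ for every~$T$. So~\eqref{goal} follows by dominated convergence.
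\end{proof}

\begin{proof}[Proof of Corollary~\ref{modulus cor}]
Up to a term $O(x^{-1/2}\log x)$, which does not affect Lemma~\ref{Stepanov lemma}, this is the race with $g(a)=\mathbf 1_{a=1}-1/\varphi(q)$. It has $b_\chi=1$ for every nonprincipal~$\chi$, and $\beta=1-\varrho(1)-2\sum_\chi m_\chi$. If the nonnegative ordinates are independent, then every $m_\chi$ vanishes and Theorem~\ref{main theorem} applies.

Conversely, suppose that (b) holds with the stated bias. Proposition~\ref{crossing prop} is valid for every real value of the bias, and the proof that (b) implies~(a) did not use its value. So the positive ordinates are independent, and hence (b) also holds with the true bias~$\beta$. The probability that $\cE_\omega(0)>0$ is a strictly increasing function of the bias, because an analytic density vanishes only on a discrete set. The two biases are therefore equal, and every $m_\chi$ is~$0$.
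\end{proof}

\section{Converse theorems for correlated error terms} \label{correlation section}

From now on the $\gamma_j$ are the ordinates of the zeros of $\zeta(s)$. Subtracting the explicit formulas~\cite[Propositions~2.1(a) and~2.4(a)]{BMS}, and using $\frac1\rho+\frac1{1-\rho}=|\rho|^{-2}$, we find that
\begin{equation} \label{D formula}
D(e^t)=G(t)+O(e^{-t/3})\quad(t\ge0),\qquad\text{where }G(t)=\sum_{j=1}^\infty a_j\cos(\gamma_jt).
\end{equation}
The identity $e^{z\cos y}=\sum_{m\in\Z}I_m(z)e^{imy}$ gives
\begin{equation} \label{positive expansion}
e^{\xi G(t)}=\fM_0(\xi)\sum_{n\in\Z^{(\infty)}}c_n(\xi)e^{itn\cdot\gamma},\qquad c_n(\xi)=\prod_j\frac{I_{n_j}(\xi a_j)}{I_0(\xi a_j)}>0.
\end{equation}
The series converges absolutely, since $\fM_0(\xi)\sum_nc_n(\xi)=e^{\xi w}$.

\subsection{The rank of the relation lattice}

We need three elementary facts about the ratios in~\eqref{positive expansion}.

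\begin{lemma} \label{I lemma}
Let $m\in\Z$ and $z>0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $z\to\infty$ and $m/\sqrt z\to u$, then $I_m(z)/I_0(z)\to e^{-u^2/2}$.
\item We have $0\le1-I_m(z)/I_0(z)\ll m^2/z$.
\item If $z\ge1$, then $I_m(z)/I_0(z)\le e^{1-|m|/\sqrt z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio equals $\Ex\cos(m\Theta)$, where $\Theta\in[-\pi,\pi]$ has density proportional to $e^{z\cos\Theta}$. Laplace's method shows that $\sqrt z\,\Theta$ tends in distribution to a standard normal variable and that $\Ex\Theta^2\ll1/z$. These facts give (a) and~(b). Moving the contour in the integral for $I_m$ by $y=z^{-1/2}$ gives
\[
I_m(z)\le e^{-|m|y}I_0(z\cosh y)\le e^{-|m|y+z(\cosh y-1)}I_0(z),
\]
which implies~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank theorem}]
Taking mean values in~\eqref{positive expansion} and using~\eqref{D formula}, we see that $\fM(\xi)$ exists and that
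\begin{equation} \label{theta series}
\frac{\fM(\xi)}{\fM_0(\xi)}=\sum_{n\in\cL}c_n(\xi).
\end{equation}
Since $c_0(\xi)=1$ and all terms are positive, the first assertion follows.

Suppose that $\cL$ has finite rank $k\ge1$. Then its elements are supported on a fixed finite set of indices, and $\cL$ is a lattice of covolume $\sqrt{\Reg(\cL)}$ in a $k$-dimensional Euclidean space~$V$. Recall that $a_j=2/|\rho_j|^2$. Lemma~\ref{I lemma}(a) shows that $c_n(\xi)\to e^{-\|y\|^2/4}$ when $n/\sqrt\xi\to y\in V$, and Lemma~\ref{I lemma}(c) shows that $c_n(\xi)\ll e^{-c\|n\|/\sqrt\xi}$ for large~$\xi$. By dominated convergence for Riemann sums,
\[
\frac{\sqrt{\Reg(\cL)}}{\xi^{k/2}}\sum_{n\in\cL}c_n(\xi)\longrightarrow\int_Ve^{-\|y\|^2/4}\,dy=(4\pi)^{k/2}.
\]
If $\cL$ has infinite rank, we restrict the sum~\eqref{theta series} to a sublattice of arbitrarily large finite rank and apply the same calculation.
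\end{proof}

\begin{proof}[Proof of Corollary~\ref{BMS cor}]
As already noted, (a) implies~(b). Under~$\mu_2$, the second coordinate minus the first is distributed like $\sum a_j\cos\omega_j$, which has no atoms; so (b) implies~(c).

By~\eqref{D formula}, $D$ has a limiting logarithmic distribution~$\nu$ supported in $[-w,w]$. If (c) holds, then $\nu((u,\infty))\ll\Pr(\sum a_j\cos\omega_j>u)$ for all real~$u$, since the right-hand side is positive and nonincreasing for $u<w$. Multiplying by $\xi e^{\xi u}$ and integrating gives $\fM(\xi)\ll\fM_0(\xi)$, and hence~(d). Finally, (d) implies~(a) by Theorem~\ref{rank theorem}.
\end{proof}

\subsection{Extreme values}

By Kronecker's theorem, the set of limit points of $t\gamma$ in~$\Omega$ as $t\to\infty$ is the compact group
\[
\Gamma=\{\omega\in\Omega\colon e^{in\cdot\omega}=1\text{ for all }n\in\cL\}.
\]
Consequently, if $(z_j)$ is an absolutely summable sequence of nonzero complex numbers, then
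\begin{equation} \label{alignment}
\limsup_{t\to\infty}\Re\sum_jz_je^{i\gamma_jt}=\sum_j|z_j|
\quad\Longleftrightarrow\quad
\prod_j\Bigl(\frac{z_j}{|z_j|}\Bigr)^{n_j}=1\text{ for all }n\in\cL.
\end{equation}
Indeed, the upper limit is the maximum of $\Re\sum z_je^{i\omega_j}$ over~$\Gamma$, and the value $\sum|z_j|$ is taken only at the point with $\omega_j=-\arg z_j$.

\begin{proof}[Proof of Theorem~\ref{extreme theorem}]
Part~(a) follows from~\eqref{D formula} and~\eqref{alignment} with $z_j=a_j$ and with $z_j=-a_j$.

For part~(b), partial summation and the explicit formula give
\begin{gather*}
\Pi(x)-\li(x)=\frac{\psi(x)-x}{\log x}+\int_2^x\frac{\psi(y)-y}{y\log^2y}\,dy+O(1),\\
\int_2^x\frac{\psi(y)-y}y\,dy=-\sum_\rho\frac{x^\rho}{\rho^2}+O(\log x).
\end{gather*}
One more integration by parts yields $H(e^t)=2\Re\sum_j\rho_j^{-2}e^{i\gamma_jt}+o(1)$. Thus we may apply~\eqref{alignment} with $z_j=a_j(u+\bar\rho_j/\rho_j)$, which is nonzero for real~$u$.

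The distinct ordinates are independent precisely when, for every $n\in\cL$, the $n_j$ attached to each single ordinate sum to~$0$. In that case the condition in~\eqref{alignment} holds for every~$u$. Otherwise choose $n\in\cL$ for which one of these sums is nonzero. Squaring the condition in~\eqref{alignment} gives
\[
\prod_j\biggl(\frac{u+\bar\rho_j/\rho_j}{u+\rho_j/\bar\rho_j}\biggr)^{n_j}=1.
\]
Distinct ordinates give distinct points $\rho_j/\bar\rho_j$ in the open upper half-plane. So the left-hand side is a nonconstant rational function of~$u$, and the equation has only finitely many solutions.
\end{proof}

\subsection{Effective independence}

Over a finite range of~$x$, an approximate relation contributes to~\eqref{positive expansion} just as an exact relation does. This observation gives our last result.

\begin{proof}[Proof of Theorem~\ref{effective theorem}]
Put $Y=\log X$; we may assume that $c\le\frac12$. By~\eqref{D formula} we have $e^{\xi D(e^t)}\asymp e^{\xi G(t)}$ for $t\ge3\log\xi$, while the integral of either function over $[0,3\log\xi]$ is $e^{O(\xi)}\ll Y$. As $\fM_0(\xi)\ge1$, statement~(b) is equivalent to
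\begin{equation} \label{G version}
\frac1Y\int_0^Ye^{\xi G(t)}\,dt\ll\fM_0(\xi)\qquad\bigl(1\le\xi\le(\log Y)^c\bigr).
\end{equation}

Assume~(a). Let $G_1$ be the part of~$G$ with $\gamma_j\le\xi^2$, so that $\xi(G-G_1)\ll1$. Since $|G_1|\le w<\frac1{20}$, we have
\[
e^{\xi G_1(t)}\le1+\sum_{0\le m\le\xi}\frac{(\xi G_1(t))^m}{m!}.
\]
The sum is a combination of the functions $e^{itn\cdot\gamma}$ with $\|n\|\le2\xi^3$. Its coefficients are nonnegative and add up to at most~$e^{\xi w}$, and the coefficient for $n=0$ is at most $\fM_0(\xi)$. Its average over $[0,Y]$ is therefore at most
\[
\fM_0(\xi)+2Y^{-1}\exp\bigl(\xi w+(2\xi^3)^A\bigr).
\]
This proves~\eqref{G version} with $c=1/(4A)$.

Conversely, assume~\eqref{G version}. Since $G$ is even, integrating~\eqref{positive expansion} against the weight $Y^{-1}\max\{1-|t|/Y,0\}$ shows that, for some constant~$B$,
\begin{equation} \label{Fejer}
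\sum_{m\in\Z^{(\infty)}}c_m(\xi)\biggl(\frac{\sin(Y\,m\cdot\gamma/2)}{Y\,m\cdot\gamma/2}\biggr)^2\le B\qquad\bigl(1\le\xi\le(\log Y)^c\bigr),
\end{equation}
where the quotient is read as~$1$ when $m\cdot\gamma=0$. By Lemma~\ref{I lemma}(b), there is an absolute constant $C\ge1$ with $c_m(\xi)\ge1-C\|m\|^2/\xi$. Fix an integer $K>4B$. Given a nonzero~$n$, take $\xi=2CK^2\|n\|^2$ and $Y=\exp(\xi^{1/c})$. If $|n\cdot\gamma|\le1/(KY)$, then each of $m=n,2n,\dots,Kn$ contributes at least~$\frac14$ to~\eqref{Fejer}, which is impossible. Hence
\[
|n\cdot\gamma|>K^{-1}\exp\bigl(-(2CK^2\|n\|^2)^{1/c}\bigr).
\]
Since $\|n\|>14$, statement~(a) follows for a sufficiently large~$A$.
\end{proof}

\end{document}
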